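# A one-invariant proof of the skew Sugiyama theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gómez-Torrecillas, Lobillo and Navarro decode skew BCH convolutional codes by showing that their non-commutative key equation is a right multiple of one row of the extended Euclidean algorithm. We prove this from a single loop invariant, using no preliminary facts about the Bézout coefficients. The key equation itself follows from a finite geometric sum. A separate section deduces the decoding and failure results.

## 1. The theorem and its known proofs

### Setting

Let $L$ be a field, $\sigma$ an automorphism of $L$ of order $n$, and $K$ its fixed field. The convolutional codes of [1] are the case $L=\mathbb F_q(t)$. Let $R=L[x;\sigma]$, so that $xa=\sigma(a)x$, and put $\deg 0=-\infty$. We use only the basic facts that degrees add in $R$ and that $R$ has division with remainder on both sides, so that one-sided ideals are principal [14].

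Fix a normal basis $h_k=\sigma^k(\alpha)$, $0\le k<n$, of $L$ over $K$, and put
$$\beta_k=h_k^{-1}\sigma(h_k),\qquad \ell_k=1-\beta_kx .$$
For $2\le\delta\le n$, the *skew BCH code* $\mathcal C$ consists of the polynomials of degree less than $n$ in $\bigcap_{i=0}^{\delta-2}R(x-\beta_i)$. As in [1], starting at $i=0$ loses nothing, since $\alpha$ may be replaced by $\sigma^r(\alpha)$. Put $\tau=\lfloor(\delta-1)/2\rfloor$.

Suppose $y=c+e$ is received, where $c\in\mathcal C$ and $e=\sum_{k\in E}e_kx^k$, with all $e_k\ne0$ and $\nu=|E|\le\tau$. The syndromes $S_i\in L$ are defined by $y-S_i\in R(x-\beta_i)$. The *syndrome polynomial* $S$, the *error locator* $\lambda$ and the *error evaluator* $\omega$ are given by
$$
S=\sum_{i=0}^{2\tau-1}h_iS_ix^i,\qquad
\lambda R=\bigcap_{k\in E}\ell_kR,\qquad
\omega=\sum_{k\in E}e_kh_kp_k,\quad\text{where }\lambda=\ell_kp_k .
$$

On input $(f,s)$, the right extended Euclidean algorithm produces rows $z_i=(u_i,v_i,r_i)\in R^3$ by
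$$
z_0=(1,0,f),\qquad z_1=(0,1,s),\qquad z_{i-1}=z_iq_i+z_{i+1}, \tag{1}
$$
where $q_i$ is chosen so that $\deg r_{i+1}<\deg r_i$.

The main theorem of [1] is its Theorem 10. We state it together with the key equation to which it refers, Theorem 9 there. (Numbers refer to the arXiv version.)

**Theorem 1.** *There is $u\in R$ with $\deg u<\nu$ such that*
$$x^{2\tau}u+S\lambda=\omega .$$
*Run (1) on $(x^{2\tau},S)$, and let $I$ be the first index with $\deg r_I<\tau$. Then for some $g\in R$,*
$$(u,\lambda,\omega)=(u_Ig,\;v_Ig,\;r_Ig).$$

### Previous proofs

The commutative prototype is due to Sugiyama, Kasahara, Hirasawa and Namekawa [4]. Gabidulin [5] gave the analogue for linearized polynomials; see also [9]. The usual commutative proof [10, §5.7] first establishes that
$$
\deg v_{i-1}<\deg v_i,\qquad \deg v_i+\deg r_{i-1}=\deg f, \tag{2}
$$
and that $u_i$ and $v_i$ are coprime. It then eliminates $S$ by cross-multiplication, using $\lambda v_I=v_I\lambda$. I know two replacements for this step in the skew case.

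* **Common multiples.** The proof in [1] establishes (2) and coprimality, and eliminates $S$ with a least common right multiple $\lambda a=v_Ib$. It then takes a least common left multiple of $a$ and $b$ and compares three factorizations. The same argument is used for skew Goppa codes in [2]. In [1], the key equation is derived in the ring of skew power series.

* **Minimal bases.** Fitzpatrick's module method [6] has been extended to linearized and skew polynomials [7, 8]. These papers address other decoding problems, but the method gives the shortest other route to Theorem 1 that I know. One shows that $z_{I-1},z_I$ generate all solutions and proves (2). One then compares leading terms in both the $v$ and $r$ coordinates to exclude a contribution from $z_{I-1}$.

### What is new

The new contribution is the proof of Lemma 2 below. Earlier proofs bound the Bézout coefficients, which grow. We instead bound the coordinates of the unknown solution with respect to two consecutive rows. This bound shrinks until one coordinate must vanish.

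The argument consists of one substitution and one degree comparison. It uses neither statement in (2), and it needs no coprimality, common multiples or minimal bases. As a result, it also holds for arbitrary multipliers $q_i$ and in any ring with a degree function (Remark 3).

The idea has classical relatives. Carrying an exact relation $fu+s\lambda=0$ through the Euclidean algorithm is standard in non-commutative algebra [11, Ch. 2]. That a small perturbation leaves the early quotients unchanged is the principle behind Lehmer's algorithm [12]. I have not found the argument below in the literature on the key equation.

Section 2 is the entire proof of Theorem 1. It does not depend on Section 3.

## 2. The proof

**Lemma 2.** *Let $f,s,u,\lambda,\omega$ be any elements of $R$, and $\tau\le\deg f$ any integer, such that*
$$fu+s\lambda=\omega,\qquad \deg\omega<\tau,\qquad \deg\lambda\le\deg f-\tau .$$
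*Let $I$ be the first index in (1) with $\deg r_I<\tau$. Then $(u,\lambda,\omega)\in z_IR$.*

*Proof.* We show that for $i=1,\dots,I$ there are $a,b\in R$ with
$$
(u,\lambda,\omega)=z_{i-1}a+z_ib,\qquad \deg b\le\deg r_{i-1}-\tau. \tag{$*$}
$$
For $i=1$, take $(a,b)=(u,\lambda)$. Suppose $(*)$ holds for some $i\le I$. Then
$$\deg a\le\deg r_i-\tau. \tag{3}$$
Indeed, if $a\neq0$, then $r_{i-1}a$ has degree at least $\tau$, while $r_{i-1}a+r_ib=\omega$ has degree less than $\tau$. So the two summands have equal degree, and
$$\deg a=\deg r_i+\deg b-\deg r_{i-1}\le\deg r_i-\tau .$$

If $i<I$, substituting (1) gives $(u,\lambda,\omega)=z_i(q_ia+b)+z_{i+1}a$. Together with (3), this is $(*)$ for $i+1$.

If $i=I$, then (3) gives $\deg a<0$. So $a=0$ and $(u,\lambda,\omega)=z_Ib$. ∎

*Proof of Theorem 1.* Let $R$ act on $L$, with $x$ acting as $\sigma$ and scalars by multiplication. Then $x-\beta_i$ kills $h_i$. For $0\le i<2\tau$ we have $e-S_i\in R(x-\beta_i)$, so
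$$
h_iS_i=\sum_{k\in E} e_k\sigma^k(h_i)=\sum_{k\in E} e_k\sigma^i(h_k). \tag{4}
$$
Thus $S=\sum_k e_kGh_k$, where $G=1+x+\dots+x^{2\tau-1}$. Since $h_k\ell_k=(1-x)h_k$ and $G(1-x)=1-x^{2\tau}$,
$$
S\lambda=\sum_k e_kGh_k\ell_kp_k=\sum_k e_k(1-x^{2\tau})h_kp_k=\omega-x^{2\tau}u, \tag{5}
$$
where $u=\sum_k\sigma^{-2\tau}(e_k)h_kp_k$.

Each $\ell_kR$ has codimension one in the right $L$-vector space $R$, so $\lambda R$ has codimension at most $\nu$. Hence $\lambda\ne0$ and $\deg\lambda\le\nu\le\tau$. The $p_k$, and therefore $u$ and $\omega$, have degree less than $\nu$. Now apply Lemma 2 with $f=x^{2\tau}$ and $s=S$. ∎

**Remark 3.** The proof of Lemma 2 never uses how the $q_i$ were chosen. The lemma holds for any $q_i$ that lead to some $r_I$ of degree less than $\tau$. For such sequences (2) can fail: if $q_1=0$, then $v_2=0$.

Of the ring, the proof uses only that nonzero elements have degrees in $\mathbb N$, that $\deg(ab)=\deg a+\deg b$, and that $\deg(a\pm b)\le\max(\deg a,\deg b)$. It therefore works even in free algebras, where nonzero common multiples need not exist. In the opposite ring of an Ore extension $L[x;\sigma,\partial]$, with $\tau=\lfloor(\deg f)/2\rfloor$, it gives the lemma that solves the key equation in [2].

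## 3. Consequences for decoding

Theorem 1 does not say when $g$ is constant, or how to decode when it is not. For completeness, we derive these results of [1] as well.

No novelty is claimed for the statements in this section. The sums in (4) are syndromes of a Gabidulin code, and Proposition 5 is the row-space form of Gabidulin's decoding method [5], [13, §2.8]. A related rank analysis appears in [3]. We need the classical Moore determinant lemma (see [15]).

**Lemma 4.** *If $a_1,\dots,a_m\in L$ are linearly independent over $K$ and $i$ runs over $m$ consecutive integers, then the matrix $(\sigma^i(a_j))_{i,j}$ is invertible.*

*Proof.* After applying a power of $\sigma$ and rescaling the rows, we may assume that $0\le i<m$ and $a_1=1$. Working from the bottom up, subtract from each row the one above it. The first column becomes $(1,0,\dots,0)^T$. The complementary minor is the matrix of the same kind for the elements $\sigma(a_j)-a_j$, $j\ge2$. These are independent because $\ker(\sigma-1)=Ka_1$. Induct on $m$. ∎

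Lemma 4 gives the minimum distance of $\mathcal C$ [1, Theorem 4]. As in (4), the code is defined by the equations $\sum_kc_k\sigma^i(h_k)=0$ for $0\le i\le\delta-2$. Any $\delta-1$ columns of this system are independent and any $\delta$ are dependent, so the Hamming distance is $\delta$.

### Root spaces

Write $f\in R$ as $\sum_i x^if_i$, with coefficients on the right. For $w\in L$ put $f[w]=\sum_i\sigma^{-i}(w)f_i$. Then $wf-f[w]\in(1-x)R$, so
$$Z(f)=\{w\in L: f[w]=0\}=\{w\in L: wf\in(1-x)R\}$$
is a $K$-subspace of $L$. For $f\ne0$ and $f'\in R$,
$$
Z(f)\subseteq Z(ff'),\qquad h_k\in Z(f)\iff f\in\ell_kR,\qquad \dim_KZ(f)\le\deg f. \tag{6}
$$
The first property is clear. The second follows from $h_k\ell_k=(1-x)h_k$. For the third, $1+\deg f$ independent elements of $Z(f)$ would force every $f_i$ to vanish, by Lemma 4.

For $T\subseteq\{0,\dots,n-1\}$, let $H_T$ be the $K$-span of $\{h_k:k\in T\}$, and let $\lambda_TR=\bigcap_{k\in T}\ell_kR$. As in Section 2, $\lambda_T\neq 0$ and $\deg\lambda_T\le|T|$. Hence (6) gives
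$$
Z(\lambda_T)=H_T,\qquad \deg\lambda_T=|T|. \tag{7}
$$

Let $a_1,\dots,a_\rho$ be a basis of the $K$-span of the error values. Write $e_k=\sum_ja_jm_{jk}$ with $m_{jk}\in K$, and put
$$w_j=\sum_{k\in E}m_{jk}h_k,\qquad W=\operatorname{span}_K(w_1,\dots,w_\rho).$$
The matrix $(m_{jk})$ has rank $\rho$ and no zero column. Therefore $\dim_KW=\rho$, and
$$
W\subseteq H_T\iff E\subseteq T. \tag{8}
$$

**Proposition 5.** *We have $Z(v_I)=W$ and $\deg v_I=\rho$.*

*Proof.* Since $K$ is central in $R$, we have $S=\sum_ja_jGw_j$. Repeat (5) and the degree count after it, with $a_j$, $w_j$ and $w_j^{-1}(1-x)w_j$ in place of $e_k$, $h_k$ and $\ell_k$. Lemma 2 then shows that $v_I$ left divides a nonzero polynomial of degree at most $\rho$. So $v_I\neq0$ and $\deg v_I\le\rho\le\tau$.

Write $w_jv_I=(1-x)P_j+b_j$, with $b_j\in L$ and $\deg P_j<\tau$. By (1), $r_I=x^{2\tau}u_I+Sv_I$. Modulo the two-sided ideal $x^{2\tau}R$, we therefore have
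$$r_I\equiv Sv_I\equiv\sum_ja_jP_j+\sum_ja_jGb_j .$$
For $\tau\le i<2\tau$, comparing coefficients of $x^i$ gives $\sum_ja_j\sigma^i(b_j)=0$, that is, $\sum_j\sigma^{-i}(a_j)b_j=0$. By Lemma 4, every $b_j$ is zero. Thus $W\subseteq Z(v_I)$, and
$$\rho\le\dim_KZ(v_I)\le\deg v_I\le\rho. \qquad ∎$$

**Corollary 6.**

1. *Every error of weight at most $\tau$ can be recovered from $v_I$ and the syndromes by linear algebra.*
2. *The factor $g$ in Theorem 1 has degree $\nu-\rho$ and is a greatest common right divisor of $\lambda$ and $\omega$. In particular, it is constant exactly when the error values are independent over $K$* (cf. [1, Proposition 18 and Theorem 19]).
3. *Suppose $\lambda R\subseteq pR\subseteq v_IR$, and let $T=\{k:p\in\ell_kR\}$. Then $|T|\le\deg p$, with equality exactly when $pR=\lambda R$.*

Part 3 contains [1, Theorem 15], whose hypotheses imply $p\in v_IR$ by Lemma 2.

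*Proof.* (1) Compute a basis of the kernel of the $K$-linear map $w\mapsto v_I[w]$, and express it in the basis $(h_k)$. By Proposition 5 and (8), the indices that occur form the set $E$. The first $\nu$ equations (4) then determine the $e_k$, by Lemma 4.

(2) The degree follows from (7) and Proposition 5. By (6), $1-x^n$ lies in every $\ell_kR$, so $\lambda$ has nonzero constant term. Suppose $\lambda=\lambda'd$ and $\omega=\omega'd$. Then $d$ has nonzero constant term, and $(S\lambda'-\omega')d\in x^{2\tau}R$. Comparing lowest terms gives $S\lambda'-\omega'\in x^{2\tau}R$. By Lemma 2, $\lambda'=v_Ig'$ for some $g'$, whence $g=g'd$.

(3) By (6) and Proposition 5, $Z(p)$ contains both $H_T$ and $W$. In particular, $|T|\le\deg p$. If equality holds, then $Z(p)=H_T$. So $E\subseteq T$ by (8), and $p\in\lambda R$. The converse follows from (6) and (7). ∎

### The algorithms of [1]

Part 1 is already a complete decoder. The original algorithms can be verified from the same facts.

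Algorithm 1 of [1] applies the test in part 3 to $p=v_I$. If the test succeeds, $g$ is constant, and the algorithm solves $\omega=\sum_ke_kh_kp_k$ for the error values. The solution is unique. Indeed, let $e'$ be the difference of two solutions and $S'$ its syndrome polynomial. Then $S'\lambda\in x^{2\tau}R$ by (5). Since $\lambda$ has nonzero constant term, $S'=0$, and so $e'=0$ by (4) and Lemma 4.

If the test fails, Algorithms 2 and 3 of [1] enlarge $p$; here we follow the argument given there. Starting from $p$, take successive least common right multiples with the $\ell_k$, $k\notin T$. By (7), all of these have degree at most $n$. Since $\deg p+n-|T|>n$, some $\ell_k$ fails to raise the degree. It then left divides $\lambda_{E\cup T'}$, where $T'$ is the set of indices tried before $k$. So $k\in E\setminus T$, by (6) and (7).

Replacing $p$ by its least common right multiple with this $\ell_k$ raises its degree and preserves the hypothesis of part 3. Repeating the procedure therefore reaches $\lambda$. Division by $v_I$ then gives $g$, and $\omega=r_Ig$.
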